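# The diamond problem to two decimal places, and an unbounded failure of the middle-layers conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a diamond-free family of subsets of $[n]$ has at most $(1+2/\sqrt3+o(1))\binom n{\lfloor n/2\rfloor}$ members, where $1+2/\sqrt3=2.1547\ldots$. The best previous coefficient was $2.2071\ldots$, and the best construction gives $2.1479\ldots$. We also show that the conjecture of Bukh and of Griggs and Lu fails by an unbounded factor. There are posets that occur in three middle layers, yet are avoided by families as large as any prescribed number of middle layers. For the $d$-dimensional Boolean lattice, the conjectured coefficient was $d$, and we obtain at least $(\frac12-o(1))d\log_2d$. Finally, we show that the conjecture fails for the six-element crown.

## 1. Introduction

A family $\mathcal F\subseteq2^{[n]}$ *contains* a poset $P$ if there is an injection $\varphi:P\to\mathcal F$ with $\varphi(p)\subseteq\varphi(p')$ whenever $p\le p'$. Otherwise $\mathcal F$ is *$P$-free*. Let $\mathrm{La}(n,P)$ be the largest size of a $P$-free family, and put
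$$M_n=\binom n{\lfloor n/2\rfloor},\qquad \pi^-(P)=\liminf_{n\to\infty}\frac{\mathrm{La}(n,P)}{M_n},\qquad \pi^+(P)=\limsup_{n\to\infty}\frac{\mathrm{La}(n,P)}{M_n}.$$
Let $e(P)$ be the largest $m$ such that the $m$ middle layers are $P$-free for all $n$. Bukh [4] and Griggs and Lu [10] conjectured that $\pi^-(P)=\pi^+(P)=e(P)$. We write $Q_d$ for the poset of all subsets of $[d]$.

### The diamond

The central case is the *diamond* $Q_2$, for which $e(Q_2)=2$. Czabarka, Dutle, Johnston and Székely [5] used abelian groups to construct many diamond-free families of size $(2+o(1))M_n$. Tompkins [16] recently disproved the diamond conjecture by showing that $\pi^-(Q_2)\ge2.147908$.

Successive upper bounds on $\pi^+(Q_2)$ include $2.284$ [2], $25/11$ [9] and $2.25$ [13]. The best previous bound is $(3+\sqrt2)/2=2.2071\ldots$, due to Grósz, Methuku and Tompkins [12].

Better bounds were known for families confined to three layers. In that setting Manske and Shen [15] obtained $1+2/\sqrt3$, and Balogh, Hu, Lidický and Liu [3] obtained $2.15121$ using flag algebras. We prove the Manske–Shen bound with no restriction on the family.

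**Theorem 1.**
$$\mathrm{La}(n,Q_2)\le\left(1+\frac2{\sqrt3}+O\Big(\sqrt{\tfrac{\log n}{n}}\Big)\right)M_n.$$

Together with [16], this gives
$$2.1479<\pi^-(Q_2)\le\pi^+(Q_2)<2.1548.$$
The gap falls from $0.059$ to less than $0.007$, and $\mathrm{La}(n,Q_2)/M_n$ rounds to $2.15$ for all large $n$. In particular, no family, however many layers it uses, asymptotically beats Tompkins's construction by more than $0.32\%$. The proof does not use a computer.

### How badly does the general conjecture fail?

Ellis, Ivan and Leader [7] disproved the general conjecture for $Q_d$ with $d\ge4$. Patkós treated $Q_3$, and Gerbner and Patkós found a counterexample of height two; see the accounts in [1, 16]. The best lower bound for large $d$ that we know of is $\pi^-(Q_d)\ge d+1-e^{-\Theta(d)}$ [1, 7]. All these constructions exceed $e(P)$ by less than $1$, so they leave open whether the conjecture is approximately true.

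We show that no function of $e(P)$ bounds $\pi^-(P)$. Let $T_d$ be the poset of subsets of $[d]$ of size at most two. Thus $T_2$ is the diamond.

**Theorem 2.** For every $d\ge2$ we have $e(T_d)=2$, whereas
$$\lfloor\log_2d\rfloor-1\le\pi^-(T_d)\le\pi^+(T_d)\le\lceil\log_2(d+2)\rceil+2.$$

The failure is also unbounded for Boolean lattices, where $e(Q_d)=d$.

**Theorem 3.** For every $d\ge2$,
$$\pi^-(Q_d)\ge\tfrac12\log_2(d!)-d=\left(\tfrac12-o(1)\right)d\log_2d.$$

The *crown* $\mathcal O_{2t}$ is the poset of height two whose Hasse diagram is a cycle of length $2t$. The conjecture was proved for every crown except $\mathcal O_6$ and $\mathcal O_{10}$; see Lu [14]. A parity argument of the kind used by Grebennikov and Marciano [8] shows that it fails for the first of these. We have not seen this consequence stated before.

**Theorem 4.** $\pi^-(\mathcal O_6)>1.22$, whereas $e(\mathcal O_6)=1$.

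### Outline of the proof of Theorem 1

We count the members of $\mathcal F$ on a random maximal chain, conditioning on the first or last member as in [9, 12]. For $B\in\mathcal F$, let $c(B)$ be the probability that a random chain going up from $B$ meets $\mathcal F$ again.

If a proportion $t$ of the one-element extensions of $A\in\mathcal F$ belong to $\mathcal F$, then each such extension $B$ has $c(B)\le1-t+o(1)$. This trade-off is enough for three layers. In general, the members above $A$ may lie on many layers, and each layer can exploit the trade-off afresh.

The main step, Lemma 7, shows that any such gain is paid for by chains that never meet $\mathcal F$ above $A$. We prove it by backward induction with a potential function. We then apply it both upwards and downwards.

## 2. Two inequalities

Put
$$\gamma=\frac2{\sqrt3}-1=0.1547\ldots,\qquad \tau=2-\sqrt3.$$
These constants satisfy
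$$3\gamma=1-2\tau,\qquad 3\gamma^2=\tau^2,\qquad \frac1\gamma=3+2\sqrt3=\frac2\tau-1. \tag{1}$$
Define two functions on $[0,1]$:
$$g(c)=\frac{c}{6(1+\gamma-c)},\qquad u(q)=\frac{\max(\gamma-q,0)^2}{2\gamma}.$$
The function $g$ is increasing and convex, with $g(0)=0$ and $g(1)=1+\gamma/2$. The function $u$ is nonnegative and nonincreasing, with $u(0)=\gamma/2$.

**Lemma 5.** For all $a,c\in[0,1]$,
$$a\,g(c)+c\,g(a)\ge(1+\gamma/2)(a+c)-(1+\gamma).$$

*Proof.* Put $\lambda=1+\gamma=2/\sqrt3$ and $\sigma=a+c$. If $\sigma\le1$, the right side is negative. So fix $\sigma>1$. The left side equals
$$\frac{ac\,(2\lambda-\sigma)}{6(\lambda^2-\lambda\sigma+ac)}.$$
This is a fractional linear function of $ac$ with no pole on the range $[\sigma-1,\sigma^2/4]$ of $ac$, so it is monotone there. By symmetry it therefore suffices to check $a=1$ and $a=c$.

If $a=1$, the left side minus the right side is $g(c)+\gamma/2>0$. If $a=c$, the difference is
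$$\frac{a^2}{3(\lambda-a)}-(1+\lambda)a+\lambda=\frac{\big((1+\sqrt3)a-2\big)^2}{3(\lambda-a)}\ge0.\qquad\square$$

**Lemma 6.** If $p,q\ge0$ and $p+q\le h\le1$, then
$$p\,g(1-h)+(1-h)\big(u(p+q)-q\big)\le u(q).$$

*Proof.* The left side is convex in $h$ and vanishes at $h=1$. So it suffices to treat $h=r$, where $r=p+q$. We must show that
$$(r-q)\,g(1-r)+(1-r)\big(u(r)-q\big)\le u(q), \tag{2}$$
where $g(1-r)=\dfrac{1-r}{6(r+\gamma)}$.

*Case 1: $r\le\gamma$.* By (1),
$$\frac\gamma2-r\,g(1-r)=\frac{(\tau-r)^2}{6(r+\gamma)}.$$
By (1) and the AM–GM inequality,
$$6(r+\gamma)(1-r)u(r)=3(\gamma^2-r^2)(1-r)\Big(1-\frac r\gamma\Big)\le\tau^2\Big(1-\frac r\tau\Big)^2=(\tau-r)^2.$$
Hence $r\,g(1-r)+(1-r)u(r)\le\gamma/2$.

Also $g(1-r)\ge g(1-\gamma)>0.4>r$, so $g(1-r)+1-r\ge1$. The left side of (2) is therefore at most $\gamma/2-q$, which is at most $u(q)$.

*Case 2: $r>\gamma$.* Now $u(r)=0$, and the left side of (2) is
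$$\Phi(q)=(r-q)g(1-r)-(1-r)q.$$
We have the identity
$$6(r+\gamma)\left(\frac{(\gamma-q)^2}{2\gamma}-\Phi(q)\right)=\big(r-\tau-(3r+\sqrt3)q\big)^2+\tau^2q(1-r)+9q^2r(1-r).$$
Indeed, by (1) both sides expand to
$$(r-\tau)^2+q\big(1-r-6r(r+\gamma)\big)+3q^2(r+\gamma)/\gamma.$$
The right side of the identity is nonnegative. This proves (2) for $q\le\gamma$. For $q>\gamma$ we have $\Phi(q)\le\Phi(\gamma)\le0=u(q)$. $\square$

## 3. The chains above one member

Throughout this section $n$ is large and $w=\sqrt{n\ln n}$. We fix a diamond-free family $\mathcal F$ whose members all have size between $n/2-w$ and $n/2+w$. We write $S+y$ for $S\cup\{y\}$.

A *random chain from $S$* starts at $S$ and adds the elements of $[n]\setminus S$ one at a time, in uniformly random order. Let $c(S)$ be the probability that it contains a member of $\mathcal F$ other than $S$. Let $c^*(S)$ be the probability that it contains any member of $\mathcal F$. Thus $c^*(S)=1$ if $S\in\mathcal F$, and $c^*(S)=c(S)$ otherwise.

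Fix $A\in\mathcal F$ and let $\mathcal G=\{G\in\mathcal F:G\supsetneq A\}$. Define the *payoff* of a chain to be

- $g(c(G))$, if the chain meets $\mathcal G$ and $G$ is the smallest member of $\mathcal G$ on it;
- $-1$, if the chain misses $\mathcal G$.

For $S\supseteq A$, let $V(S)$ be the expected payoff of a random chain from $S$.

**Lemma 7.** $V(A)\le\gamma/2+O(w/n)$, with an absolute implied constant.

*Proof.* All sets $S$ and $T$ below contain $A$. Since $\mathcal F$ is diamond-free, we have:

> $(*)$ No member of $\mathcal F$ properly contains two distinct members of $\mathcal G$.

In particular, $c(T)=0$ whenever $T$ contains two distinct members of $\mathcal G$, one of which may be $T$ itself.

Call a set *free* if it contains no member of $\mathcal G$. The set $A$ is free. If $T$ is not free, then
$$V(T)=\begin{cases}g(c(T))&\text{if }T\in\mathcal G,\\ c(T)-1&\text{if }T\notin\mathcal G.\end{cases} \tag{3}$$
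To see the second case, note that any $G\in\mathcal G$ above $T$ contains two members of $\mathcal G$. So $c(G)=0$, and a chain from $T$ that meets $\mathcal G$ has payoff $0$.

**The potential.** Let $L=\lfloor n/2+w\rfloor$. For a free set $S$ with $|S|\le L$, define
$$\begin{aligned}
N_0(S)&=\{y\notin S: S+y\text{ is free}\},\\
N_1(S)&=\{y\notin S: S+y\text{ contains at least one member of }\mathcal G\},\\
N_2(S)&=\{y\notin S: S+y\text{ contains at least two members of }\mathcal G\}.
\end{aligned}$$
Put $q(S)=|N_2(S)|/(n-|S|)$ and
$$U(S)=\frac1{n-|S|}\left(\sum_{y\in N_1(S)}g\big(c(S+y)\big)+\sum_{z\in N_0(S)}V(S+z)\right).$$
Since $V(S)$ is the average of $V(S+y)$ over $y\notin S$, equation (3) gives
$$V(S)=U(S)-\frac1{n-|S|}\sum_{\substack{y\in N_1(S)\\ S+y\notin\mathcal G}}\Big(g\big(c(S+y)\big)+1-c(S+y)\Big). \tag{4}$$
Every summand in (4) is nonnegative, so $V(S)\le U(S)$.

Let $\varepsilon=3g'(1)/n$. We prove by downward induction on $|S|$ that every free $S$ with $|S|\le L$ satisfies
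$$U(S)\le u\big(q(S)\big)+(L-|S|)\,\varepsilon. \tag{5}$$
Taking $S=A$ then gives $V(A)\le\gamma/2+2w\varepsilon$, as required.

If $|S|=L$, no proper superset of $S$ lies in $\mathcal F$. Then $U(S)\le0$ and (5) holds.

Now suppose $|S|<L$. Write
$$m=n-|S|\ge n/3,\qquad N_i=N_i(S),\qquad h=|N_1|/m,\qquad q=q(S).$$

**Step 1: exposing one more element.** Let $y,y'\in N_1$ be distinct. Because $S$ is free, $S+y$ contains a member of $\mathcal G$ that includes $y$, and $S+y'$ contains one that includes $y'$. These two members are distinct, and both are proper subsets of $S+y+y'$. By $(*)$, $c^*(S+y+y')=0$. Hence for every $y\in N_1$,
$$c(S+y)=\frac1{m-1}\sum_{z\in N_0}c^*(S+z+y).$$
If $N_0$ is empty, it follows that $U(S)=0$, and (5) holds.

Otherwise, let $\mathbb E_z$ denote the average over $z\in N_0$. Since $|N_0|=(1-h)m$, every $y\in N_1$ satisfies
$$c(S+y)\le\mathbb E_z\big[(1-h)\,c^*(S+z+y)\big]+\frac1m.$$
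The function $g$ is increasing, convex and $g'(1)$-Lipschitz. By Jensen's inequality,
$$g\big(c(S+y)\big)\le\mathbb E_z\,g\big((1-h)\,c^*(S+z+y)\big)+\varepsilon.$$
Therefore
$$U(S)\le\varepsilon+\mathbb E_zW_z, \tag{6}$$
where
$$W_z=\frac1m\sum_{y\in N_1}g\big((1-h)\,c^*(S+z+y)\big)+(1-h)V(S+z).$$

**Step 2: bounding $W_z$.** Fix $z\in N_0$ and let $S'=S+z$, which is free. Note that $N_1\subseteq N_1(S')$. Put
$$J=\{y\in N_1:S'+y\in\mathcal G\},\qquad p=|J|/m.$$
For $y\in N_2$, property $(*)$ gives $c^*(S'+y)=0$. Thus $N_2\subseteq N_1\setminus J$, and so $p+q\le h$.

Put
$$\Sigma=\frac1m\sum_{y\in N_1\setminus J}g\big(c(S'+y)\big).$$
Convexity and $g(0)=0$ give $g((1-h)c)\le(1-h)g(c)$ for $c\in[0,1]$. Splitting $N_1$ into $J$ and $N_1\setminus J$, we obtain
$$\frac1m\sum_{y\in N_1}g\big((1-h)\,c^*(S'+y)\big)\le p\,g(1-h)+(1-h)\Sigma.$$

Next apply (4) to $S'$. Keep only the summands with $y\in N_1\setminus J$, and replace $1/(m-1)$ by $1/m$. Since $1-c(S'+y)=1$ for $y\in N_2$, we get
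$$V(S')\le U(S')-\Sigma-q.$$
When the last two inequalities are combined, $\Sigma$ cancels:
$$W_z\le p\,g(1-h)+(1-h)\big(U(S')-q\big). \tag{7}$$

**Step 3: applying the induction hypothesis.** If $y\in J$, then $S'+y$ contains two members of $\mathcal G$, namely itself and a member inside $S+y$. Hence $J\cup N_2\subseteq N_2(S')$, and so $q(S')\ge p+q$. Since $u$ is nonincreasing, the induction hypothesis gives
$$U(S')\le u(p+q)+(L-|S|-1)\,\varepsilon.$$
By (7) and Lemma 6,
$$W_z\le u(q)+(L-|S|-1)\,\varepsilon.$$
Substituting this into (6) proves (5). $\square$

## 4. Proof of Theorem 1

By Hoeffding's inequality, at most $2^{n+1}/n^2=O(M_n/n)$ subsets of $[n]$ have size outside $[n/2-w,\,n/2+w]$. After discarding these, we may assume that $\mathcal F$ is as in Section 3.

Divide $\mathcal F$ into four classes:

- $\mathcal A$: members with a proper superset in $\mathcal F$ but no proper subset in $\mathcal F$;
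- $\mathcal B$: members with both;
- $\mathcal C$: members with a proper subset in $\mathcal F$ but no proper superset in $\mathcal F$;
- the isolated members, which have neither.

Each class is an antichain. For $\mathcal B$, this holds because a chain of four sets contains a diamond.

Take a uniformly random maximal chain of $2^{[n]}$, and let $Y$ be the number of members of $\mathcal F$ on it. Then
$$\mathbb EY=\sum_{F\in\mathcal F}\binom n{|F|}^{-1}\ge\frac{|\mathcal F|}{M_n}.$$
Let $\alpha,\beta,\zeta$ be the indicators that the chain meets $\mathcal A,\mathcal B,\mathcal C$ respectively. When $\beta=1$, let $B$ be the member of $\mathcal B$ on the chain. Any term multiplied by $\beta$ is read as $0$ when $\beta=0$.

For $B\in\mathcal B$, let $a(B)$ be the probability that a random chain going *down* from $B$ meets $\mathcal F$ in a set other than $B$. Given that the maximal chain passes through $B$, the expectation of $\alpha$ is $a(B)$ and the expectation of $\zeta$ is $c(B)$.

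Now condition on the chain passing through a given $A\in\mathcal A$. Its part above $A$ is a random chain from $A$. The payoff of that part is $g(c(B))$ if $\beta=1$, is $0$ if $\beta=0$ and $\zeta=1$, and is $-1$ if $\beta=\zeta=0$. Averaging Lemma 7 over $A$ gives
$$\mathbb E\big[\alpha\beta\,g(c(B))\big]\le\mathbb E\Big[\frac\gamma2\alpha+\alpha(1-\beta)(1-\zeta)\Big]+O(w/n). \tag{8}$$
The same argument for the family of complements gives
$$\mathbb E\big[\zeta\beta\,g(a(B))\big]\le\mathbb E\Big[\frac\gamma2\zeta+\zeta(1-\beta)(1-\alpha)\Big]+O(w/n). \tag{9}$$

Conditioning on $B$ and using Lemma 5, the sum of the two left sides is
$$\mathbb E\Big[\beta\big(a(B)g(c(B))+c(B)g(a(B))\big)\Big]\ge\mathbb E\Big[\beta\big((1+\gamma/2)(\alpha+\zeta)-1-\gamma\big)\Big].$$
Adding (8) and (9) therefore shows that $\mathbb ER\ge-O(w/n)$, where
$$R=\frac\gamma2(\alpha+\zeta)+(1-\beta)\,|\alpha-\zeta|-\beta\big((1+\gamma/2)(\alpha+\zeta)-1-\gamma\big).$$

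A chain through an isolated member contains no other member of $\mathcal F$. So the following table covers every chain.

| Case | $Y$ | $R$ |
|---|---|---|
| $\beta=1$ | $1+\alpha+\zeta$ | $1+\gamma-\alpha-\zeta$ |
| $\beta=0,\ \alpha+\zeta=2$ | $2$ | $\gamma$ |
| $\beta=0,\ \alpha+\zeta=1$ | $1$ | $1+\gamma/2$ |
| $\beta=0,\ \alpha+\zeta=0$ | at most $1$ | $0$ |

In each case $Y+R\le2+\gamma$. Hence
$$\frac{|\mathcal F|}{M_n}\le\mathbb EY\le2+\gamma+O(w/n)=1+\frac2{\sqrt3}+O\Big(\sqrt{\tfrac{\log n}{n}}\Big).\qquad\square$$

## 5. Constructions

As in [5], we label the ground set by random elements of an abelian group. Following Ellis, Ivan and Leader [7], we take the group to be a vector space of dimension about $n/2$, and we keep the sets whose labels are linearly independent. The new point is that a single labelling controls many layers at once, because the subset sums of an independent set are distinct.

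**Lemma 8.** Fix $\ell\ge1$ and let $k=n/2+O(1)$ be an integer. The layers $k,k+1,\dots,k+\ell-1$ contain a family of size at least $(\ell-1-o(1))M_n$ that is $T_d$-free for every $d\ge2^\ell$.

*Proof.* Choose $v_1,\dots,v_n\in\mathbb F_2^{k+\ell}$ independently and uniformly. Call $S\subseteq[n]$ *independent* if the indexed family $(v_x)_{x\in S}$ is linearly independent. Let $\mathcal F$ consist of the independent sets in the given layers.

A set of size $k+\ell-i$ fails to be independent with probability at most
$$\sum_{j=0}^{k+\ell-i-1}2^{j-k-\ell}<2^{-i}.$$
Each of the layers has size $(1-o(1))M_n$. Summing over $i=1,\dots,\ell$ shows that some labelling gives $|\mathcal F|\ge(\ell-1-o(1))M_n$.

Suppose that $\varphi$ embeds $T_d$ in $\mathcal F$. Write $S=\varphi(\emptyset)$ and $X_i=\varphi(\{i\})\setminus S$. The sets $X_1,\dots,X_d$ are distinct and nonempty. Since $S$ is independent and $|S|\ge k$, the quotient
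$$W=\mathbb F_2^{k+\ell}/\operatorname{span}(v_x:x\in S)$$
has at most $2^\ell$ elements. Let $s_i\in W$ be the image of $\sum_{x\in X_i}v_x$.

Since $S\cup X_i$ is independent, $s_i\ne0$. For $i\ne j$, the set $S\cup X_i\cup X_j$ lies in $\varphi(\{i,j\})$, so it is also independent. The element $s_i+s_j$ is the image of the sum over the nonempty set $X_i\triangle X_j$, so it is nonzero. Thus $s_1,\dots,s_d$ are distinct nonzero elements of $W$, and $d\le2^\ell-1$. $\square$

**Proof of Theorem 2.** Two layers contain no chain of three sets, and three middle layers contain $T_d$ when $n$ is large. So $e(T_d)=2$. The lower bound is Lemma 8 with $\ell=\lfloor\log_2d\rfloor$.

For the upper bound we use two known results.

1. For fixed $t$, a family in which no member has $t$ proper supersets in the family has size at most $(1+o(1))M_n$ (De Bonis and Katona [6]).
2. Let $D_d$ be the poset $A<B_1,\dots,B_d<C$. Then $\pi^+(D_d)\le\lceil\log_2(d+2)\rceil+1$ (Griggs, Li and Lu [9]).

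Let $\mathcal F$ be $T_d$-free and put $t=\binom d2$. By the first result, at most $(1+o(1))M_n$ members have fewer than $t$ proper supersets in $\mathcal F$.

The remaining members form a $D_d$-free family. Indeed, given a copy of $D_d$ among them, replacing its top set by $t$ of that set's proper supersets in $\mathcal F$ would give a copy of $T_d$. The second result completes the proof. $\square$

**Proof of Theorem 3.** Let $t=\lfloor d/2\rfloor$, and put $\ell_i=\lfloor\log_2(d-2i)\rfloor$ for $0\le i<t$. Take consecutive blocks of layers near the middle, numbered $0,\dots,t-1$ from the bottom, where block $i$ has $\ell_i$ layers. In block $i$ place the $T_{d-2i}$-free family given by Lemma 8. Let $\mathcal F$ be the union of these families. Then
$$\frac{|\mathcal F|}{M_n}\ge\sum_{i<t}(\ell_i-1)-o(1)\ge\sum_{i<t}\log_2(d-2i)-2t-o(1)\ge\tfrac12\log_2(d!)-d-o(1).$$

Suppose that $\varphi$ embeds $Q_d$ in $\mathcal F$. We claim that for each $0\le i\le t$ there is a set $X_i\subseteq[d]$ of size $2i$ such that $\varphi(X_i)$ lies in a block numbered at least $i$. For $i=t$ this is a contradiction.

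Start with $X_0=\emptyset$. Given $X_i$ with $i<t$, consider the sets $X_i\cup Z$ with $Z\subseteq[d]\setminus X_i$ and $|Z|\le2$. They form a copy of $T_{d-2i}$. Their images lie in blocks numbered at least $i$, and they cannot all lie in block $i$. So some $\varphi(X_i\cup Z)$ lies in a later block. Since $\varphi$ preserves order, we may enlarge $Z$ to have size two. Put $X_{i+1}=X_i\cup Z$. $\square$

**Proof of Theorem 4.** Two middle layers contain $\mathcal O_6$ when $n$ is large, so $e(\mathcal O_6)=1$.

Let $k=\lfloor n/2\rfloor$. Choose $v_0,v_1,\dots,v_n\in\mathbb F_2^{k+1}$ independently and uniformly. For $S\subseteq[n]$ write $\langle S\rangle=\operatorname{span}(v_x:x\in S)$, and let
$$\mathcal F=\{A:|A|=k,\ v_0\notin\langle A\rangle\}\ \cup\ \{B:|B|=k+1,\ v_0\in\langle B\rangle\}.$$

A copy of $\mathcal O_6$ in these layers consists of three $k$-sets and their pairwise unions, which are three distinct $(k+1)$-sets. Write two of the $k$-sets as $S+x$ and $S+y$. The third contains some $z\notin S+x+y$ and shares $k-1$ elements with each of the first two, so it is $S+z$.

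Suppose that all six sets lie in $\mathcal F$, and work modulo $\langle S\rangle$. The vector $v_0$ lies in the span of $v_x$ and $v_y$, but differs from $0$, $v_x$ and $v_y$. So $v_0\equiv v_x+v_y$. Likewise $v_0\equiv v_x+v_z$ and $v_0\equiv v_y+v_z$. Adding the three congruences gives $v_0\equiv0$, a contradiction. Hence $\mathcal F$ is $\mathcal O_6$-free.

Fix $A\subset B$ with $|A|=k$ and $|B|=k+1$. Then
$$\frac{\mathbb E|\mathcal F|}{M_n}=1+\Pr\big(v_0\in\langle B\rangle\setminus\langle A\rangle\big)+o(1).$$
Given that $\langle A\rangle$ has codimension $b$, the probability on the right is $(1-2^{-b})2^{-b}$.

Let $\eta_j=\prod_{i=1}^j(1-2^{-i})$, so that $\eta_\infty=0.28878\ldots$. The number of binary $m\times s$ matrices of rank $r$ is
$$\prod_{i=0}^{r-1}\frac{(2^m-2^i)(2^s-2^i)}{2^r-2^i}.$$
It follows that the probability of codimension $b$ tends to $2^{-b(b-1)}\eta_\infty/(\eta_b\eta_{b-1})$. The terms $b=1,2,3$ give
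$$\pi^-(\mathcal O_6)\ge1+\eta_\infty\left(\frac12+\frac14+\frac1{72}\right)>1.22.\qquad\square$$

## 6. What remains open

We have not determined the exact diamond constant, nor shown that $\pi^-(Q_2)=\pi^+(Q_2)$. For Boolean lattices, the general bound of [11] gives $\pi^+(Q_d)=O(d^2)$, so the order of growth lies between $d\log d$ and $d^2$. Among crowns, the conjecture remains undecided only for $\mathcal O_{10}$.
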